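# Exact minimax rates for covariance and spectral density estimation in high-dimensional functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ consecutive values of $p$ jointly stationary, possibly nonlinear, Hilbert-valued time series whose $L^q$ physical dependence has tail sums of order $k^{-\alpha}$. We determine, up to constants, the smallest error that any estimator can guarantee with probability $1-\delta$ for the means, the autocovariance operators and the spectral density operators. For all $n$, $p$ and $\delta\le1/100$, the answer is governed by
$$\lambda=\log(p/\delta)+\frac{(p/\delta)^{2/q}}{n^{2\alpha}\log(p/\delta)}.$$
Polynomial dependence on the dimension is therefore unavoidable, even for bounded processes. It is nevertheless far smaller than that of the sample covariance and lag-window estimators. The results are also new for scalar series.

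## 1. The problem and the results

### 1.1 Model

Let $H\neq\{0\}$ be a real separable Hilbert space, such as $\mathbb R$ or $L^2[0,1]$, complexified when needed. We write $|\cdot|$ for its norm and for the Hilbert–Schmidt norm. The operator $x\otimes y$ maps $z$ to $\langle z,y\rangle x$, and $\|F\|_\nu=(E|F|^\nu)^{1/\nu}$.

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d. and
$$X_t=(X_{t1},\dots,X_{tp})=G(\varepsilon_t,\varepsilon_{t-1},\dots)\in H^p,\qquad \|X_{tj}\|_q<\infty .$$
For a function $F$ of the innovations, $F^{(i)}$ is obtained by replacing $\varepsilon_i$ with an independent copy, and $D_iF=F-F^{(i)}$. The physical dependence measure [15] is $d_j(l)=\|D_0X_{lj}\|_q$. For some $\alpha>0$ we assume
$$\sum_{l\ge k}d_j(l)\le (k+1)^{-\alpha}\qquad(k\ge0,\ j\le p).\tag{1}$$
This is the condition $\Phi_{q,\alpha}\le1$ of Li, Qiao, Wu and Dette [9]. Other values of $\Phi_{q,\alpha}$ follow by scaling.

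We consider three problems.

| Target | Additional assumption | Loss |
|---|---|---|
| $\mu_j=EX_{0j}$ | $\lvert\mu_j\rvert\le1$ | $\max_j\lvert\hat\mu_j-\mu_j\rvert$ |
| $\Gamma^{jk}_\ell=EX_{\ell j}\otimes X_{0k}$, for fixed $\ell\ge0$ | $\mu=0$ | $\max_{j,k}\lvert\hat\Gamma^{jk}-\Gamma_\ell^{jk}\rvert$ |
| $f^{jk}(\theta)=\frac1{2\pi}\sum_l\Gamma_l^{jk}e^{-\mathrm il\theta}$ | $\mu=0$ | $\sup_\theta\max_{j,k}\lvert\hat f^{jk}(\theta)-f^{jk}(\theta)\rvert$ |

The minimax radius $\mathcal R(n,p,\delta)$ is the infimum of those $\rho$ for which some estimator based on $X_1,\dots,X_n$ satisfies $P(\text{loss}>\rho)\le\delta$ for every process in the class.

### 1.2 Previous results

Under (1), the available bounds are Nagaev-type inequalities for sample statistics. They are due to Wu and Wu [16] for means, to Chen, Xu and Wu [4] and Zhang and Wu [19] for scalar second-order statistics, and to [9] for functional series.

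For $q>4$ and $\alpha>1/2-2/q$, the rates in [9] for the sample autocovariance and for a flat-top lag-window estimator of bandwidth $m$ are
$$\sqrt{\frac{\log p}{n}}+\frac{p^{4/q}}{n^{1-2/q}}\qquad\text{and}\qquad m^{-\alpha}+\sqrt{\frac{m\log(pm)}n}+\frac{m\,p^{4/q}}{n^{1-2/q}}.\tag{2}$$
There are further terms for smaller $\alpha$. The recent bound of Wang, Shen and Zhou [14] for smoothed periodograms under (1) has the same factor $p^{4/q}$.

Robust covariance estimators remove the polynomial term, at the cost of logarithms, when dependence decays *geometrically* (Zhang [18]; Xu, Guerrier, Li and Ke [17]). Median-of-means upper bounds under strong mixing appear in [10]. Kartsioukas, Stoev and Hsing [8] give minimax spectral rates for a single Hilbert-valued process.

These results leave open whether a polynomial term is necessary under (1), and how large it must be.

### 1.3 New results

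Put
$$u=p/\delta,\qquad \lambda=\log u+\frac{u^{2/q}}{n^{2\alpha}\log u}.$$
Constants in $\lesssim$ and $\asymp$ depend only on $q,\alpha,\ell$. In particular, they do not depend on $H$.

**Theorem 1.** Let $\alpha>0$, $n\ge2$, $p\ge1$ and $0<\delta\le1/100$. Then
$$\begin{aligned}
\mathcal R_{\rm mean}&\asymp\min\{1,\lambda/n\}^{1/2}&&(q>2),\\
\mathcal R_{\rm cov}&\asymp\min\{1,\lambda/n\}^{1/2}&&(q>4),\\
\mathcal R_{\rm spec}&\asymp\min\{1,(\lambda+\log n)/n\}^{\alpha/(2\alpha+1)}&&(q>4).
\end{aligned}$$

There are no logarithmic gaps. The theorem has the following consequences.

* **Gaussian regime.** We have $\lambda\asymp\log u$ exactly when $p/\delta\lesssim(n^\alpha\log n)^q$. For $p=1$, sub-Gaussian mean estimators in the sense of [5] exist down to $\delta\asymp(n^\alpha\log n)^{-q}$. Below that level the polynomial term takes over.
* **Consistency.** Uniformly consistent estimation is possible if and only if $p=o\big((n^{1+2\alpha}\log n)^{q/2}\big)$.
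* **Source of the obstruction.** The lower bound for the second term of $\lambda$ uses bounded scalar processes with independent coordinates. That term comes from rare, long-lasting regimes, so no treatment of outliers can remove it.

The standard estimators are themselves suboptimal. Take i.i.d. symmetric entries equal to $\pm\frac12(nu/2)^{1/q}$ with total probability $2/(nu)$, and to zero otherwise. Then (1) holds, and some entry is nonzero with probability at least $1-e^{-2\delta}>\delta$. On that event a sample variance has error $\gtrsim u^{2/q}n^{2/q-1}$. Integrating over $\theta$ gives the same lower bound for every lag-window estimator whose window equals one at the origin.

For example, let $q=5$ and $\alpha=1$. The bounds (2) require $p=o(n^{3/4})$, and the standard estimators are not uniformly consistent unless $p=o(n^{3/2})$. Our estimators have Gaussian rates up to $p\asymp(n\log n)^5$ and are consistent for $p=o(n^{15/2}\log^{5/2}n)$.

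The paper [9] also uses a joint dependence measure, which amounts to
$$\sum_{l\ge k}\big\|\max_j|D_0X_{lj}|\big\|_q\le M^{1/2}(k+1)^{-\alpha}\qquad(k\ge0).\tag{3}$$
Under (3), it replaces $p^{4/q}$ in (2) by $M$ times a power of $\log p$. Let $\mathcal R^M_{\rm spec}$ be the radius under (1) and (3).

**Theorem 2.** Let $q>4$, $M\ge1$, $\delta=1/100$ and $L=\log(un)$. Then
$$\mathcal R_{\rm spec}\big(n,\min\{p,\lfloor M^{q/2}\rfloor\},\delta\big)\lesssim\mathcal R^M_{\rm spec}\lesssim\min\Big\{1,\frac{L+Mn^{-2\alpha}L^{4+2\alpha}}n\Big\}^{\alpha/(2\alpha+1)}.$$

Together, the theorems determine $\mathcal R^M_{\rm spec}$ up to powers of $\log(np)$: one replaces $p^{2/q}$ by $\min(M,p^{2/q})$.

Our estimators use $q,\alpha,\delta$ and the radii of the class. We do not treat adaptation to these quantities or discretely observed curves.

**Method.** We take a median of block estimates. Recent innovations give each block a chance of failing, independently across blocks, and the median removes those failures. The remote past can spoil all blocks at once, but each remote innovation has little influence. An entropy inequality turns this into a tail bound with the correct logarithm. Convexity then reduces the union bound from all pairs and frequencies to the $p$ coordinates alone.

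## 2. Three inequalities

For Hilbert-valued $F$, $\nu\ge2$ and any index set $I$, the Burkholder and Jensen inequalities give
$$\big\|F-E[F\mid\varepsilon_i,\,i\notin I]\big\|_\nu^2\le C_\nu\sum_{i\in I}\|D_iF\|_\nu^2.\tag{4}$$
By Young's convolution inequality, a stationary function $Z_t$ of the innovations therefore satisfies
$$\Big\|\sum_ta_t(Z_t-EZ_t)\Big\|_\nu\le C_\nu\Big(\sum_t|a_t|^2\Big)^{1/2}\sum_l\|D_0Z_l\|_\nu.\tag{5}$$

For a real function $T$ of independent variables, define
$$V(T)=\sum_iE'(D_iT)_+^2,\qquad J(T)=\sum_iE(D_iT)_+^q,$$
where $E'$ integrates only the independent copies. We use the following standard facts [2, 3]:

* $\operatorname{Var}T\le EV(T)$, and $\|(T-ET)_+\|_q\le C_q\|V(T)^{1/2}\|_q$.
* The entropy $\operatorname{Ent}Z=EZ\log Z-EZ\log EZ$ of a positive variable satisfies $\operatorname{Ent}Z\le\frac12\sum_iE[D_iZ\,D_i\log Z]$.
* $\operatorname{Ent}Z\ge E[ZW]$ whenever $Ee^W\le1$.

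They extend to countably many variables by conditioning on the first $k$ variables, applying Jensen's inequality and letting $k\to\infty$.

The logarithmic gain in the first lemma is in the spirit of Talagrand's influence inequality [13].

**Lemma 1.** Let $q>2$, $h>0$, $A\ge1$ and $0<\eta\le1/16$. If $P(|T|>h)\le\eta$, then
$$P(|T|\ge2h)\le\eta^A+\frac{C_q}{h^q}\left(\frac{EV(T)^{q/2}}{\log^{q/2}(1/\eta)}+A\,J(T)\right).$$

*Proof.* Put $F=\min\{1,(|T|-h)_+/h\}$ and $a=\|F\|_q$. It suffices to bound $a^q$, and we may assume $a^q>\eta^A$. Let $Z=\max(F,a)$, so that $EZ^q\le2a^q$.

Take $W=\log(1/(2\eta))$ on $\{F>0\}$ and $W=-\log2$ elsewhere. Then $Ee^W\le1$, so
$$\operatorname{Ent}(Z^q)\ge a^q\log\frac1{4\eta}\ge\frac{a^q}2\log\frac1\eta.$$
For $x,y\in[a,1]$,
$$(x^q-y^q)(\log x^q-\log y^q)\le C_qx^{q-2}(x-y)^2+2^q|x-y|^q\log(a^{-q}).$$
Indeed, the first term suffices if $x/y\in[1/2,2]$. Otherwise $\max(x,y)\le2|x-y|$ and the second term suffices.

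By exchangeability, the factor $\frac12$ in the upper entropy bound can be replaced by $1\{D_iT>0\}$ inside the expectation. Since $|D_iZ|\le|D_iT|/h$, Hölder's inequality gives
$$\frac{a^q}2\log\frac1\eta\le C_qa^{q-2}h^{-2}\|V(T)\|_{q/2}+2^qA\log\frac1\eta\;h^{-q}J(T).$$
One of the terms on the right is at least half the left side. Solving for $a^q$ in each case proves the lemma. ∎

**Lemma 2.** For a finite family $(T_v)_{v\in\mathcal V}$ and $q\ge2$,
$$\big\|\max_v(T_v-ET_v)_+\big\|_q\le C_q\log(2|\mathcal V|)\,\big\|\max_vV(T_v)^{1/2}\big\|_q.$$

*Proof.* Center the variables and adjoin the zero function. Let $s$ be the last norm in the statement, and let $T_I=\max_{v\in I}T_v$. Choosing a maximizer before resampling shows that $V(T_I)\le\max_vV(T_v)$. Hence $\operatorname{Var}T_I\le s^2$, and
$$ET_{I\cup I'}\le\max(ET_I,ET_{I'})+\sqrt2\,s.$$
Repeated halving bounds the mean of the full maximum by $Cs\log(2|\mathcal V|)$. The upper deviation of that maximum from its mean has $L^q$ norm at most $C_qs$. ∎

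The third lemma is a crude Nagaev inequality, proved by the usual finite-memory approximation.

**Lemma 3.** Let $Z_s=g(\varepsilon_s,\varepsilon_{s-1},\dots)$ be Hilbert-valued, with $\sum_{l\ge k}\|D_0Z_l\|_\nu\lesssim(k+1)^{-\alpha}$ for some $\nu>2$. There is $c=c(\nu,\alpha)>0$ such that, for $x\ge1$,
$$P\Big(\Big|\sum_{s=1}^N(Z_s-EZ_s)\Big|>C\sqrt{Nx}\Big)\le2e^{-x}+CN^{-c}.$$

*Proof.* Let $Z_{s,l}=E[Z_s\mid\varepsilon_{s-l},\dots,\varepsilon_s]$ and $k=\lceil\sqrt N\rceil$. For fixed $l$, the differences $Z_{s,l}-Z_{s,l-1}$ are orthogonal in $s$ and have $L^2$ norm at most $\|D_0Z_l\|_2$. Thus $\|\sum_s(Z_s-Z_{s,k})\|_2\lesssim\sqrt N k^{-\alpha}$. This sum exceeds $\sqrt N$ in norm with probability $O(N^{-\alpha})$.

Split $\sum_s(Z_{s,k}-EZ_s)$ into consecutive groups of length $k$. The odd groups are independent, as are the even groups. Each has $L^\nu$ norm $O(\sqrt k)$ by (5).

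The Fuk–Nagaev inequality [6] states that independent centered Hilbert-valued $\xi_i$ with $\sum E|\xi_i|^2\le s^2$ satisfy
$$P\Big(\Big|\sum\xi_i\Big|\ge2s+t\Big)\le e^{-t^2/(3s^2)}+C_\nu t^{-\nu}\sum E|\xi_i|^\nu.$$
Apply it to both families with $t=C\sqrt{Nx}$. The last term is $O(N^{1/2-\nu/4})$. ∎

## 3. The estimators

We treat the two second-order problems first and return to the mean in Section 4.5.

Orthogonality of martingale projections gives $|\Gamma_l^{jk}|\le\sum_{t\ge0}d_j(t+l)d_k(t)$ for $l\ge0$. So all targets are bounded, and
$$\sum_{|l|>m}|\Gamma_l^{jk}|\le2m^{-\alpha}.\tag{6}$$

Let $\Lambda=\lambda$ for the covariance and $\Lambda=\lambda+\log n$ for the spectral density. If $\Lambda>n$, or if $n$ is bounded, the zero estimator suffices. Assume from now on that $\Lambda\le n$ and that $n$ is large. Then $\log u\lesssim\log n$. Set
$$m=\begin{cases}1&\text{(covariance)},\\ \lfloor(n/\Lambda)^{1/(2\alpha+1)}\rfloor&\text{(spectral density)},\end{cases}\qquad h=\sqrt{m\Lambda/n},\qquad\tau=h^{-1/2}.\tag{7}$$
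The claimed rate is of order $h$. In the spectral case, $h\asymp m^{-\alpha}$.

**Filters.** We use pairs of filters $(a,a')$, supported on $\{1,\dots,wm\}$ and bounded by $m^{-1/2}$.

* For the covariance, $w=\ell+1$, $a=1_{\{\ell+1\}}$ and $a'=1_{\{1\}}$.
* For the spectral density, $w=3$. There is one pair for each $\theta\in\Theta=\{2\pi l/(8m):0\le l<8m\}$:
$$a_t=m^{-1/2}e^{-\mathrm it\theta}1_{\{m<t\le2m\}},\qquad a'_t=m^{-1/2}e^{-\mathrm it\theta}1_{\{0<t\le3m\}}.$$

**Block estimates.** Let $K$ be a constant, chosen in Section 4.5, and let $b=\lfloor n/(2K)\rfloor$. The blocks are $\{(2k-1)b+1,\dots,2kb\}$ for $k=1,\dots,K$.

Relabel a block as $\{1,\dots,b\}$ and put $N=\lfloor b/m\rfloor-w+1$. Let $\psi$ be the projection onto the ball of radius $\tau$, which is 1-Lipschitz. For $0\le s<N$, define
$$U^a_{sj}=\sum_ta_tX_{sm+t,j},\qquad Y^a_{sj}=\psi(U^a_{sj}).$$
For $v=(j,k,a,a')$, the block estimate is
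$$S_v=Q(Y_j^a,Y_k^{a'}),\qquad\text{where}\quad Q(x,y)=\frac1N\sum_sx_s\otimes y_s.$$

**Median.** Among the $K$ block values of $S_v$, let $\hat S_v$ be one that minimizes the radius of the smallest ball centered at it containing more than half of the values [7, 11]. If more than half lie within $\rho$ of some point, the triangle inequality shows that $\hat S_v$ lies within $3\rho$ of that point.

We will prove
$$P\big(\max_v|\hat S_v-ES_v|>Ch\big)\le\delta.\tag{8}$$

**Why (8) suffices.** By (5), $\|U^a_{sj}\|_q\lesssim1$. Since $|x-\psi(x)|\le|x|^3/\tau^2$,
$$|ES_v-EU^a_{0j}\otimes U^{a'}_{0k}|\lesssim\tau^{-2}=h.$$
This settles the covariance problem.

In the spectral problem, let $k_0(x)=\min\{1,(2-|x|)_+\}$ be the flat-top window of [12]. Counting pairs of time points gives
$$EU^a_{0j}\otimes U^{a'}_{0k}=\sum_lk_0(l/m)\Gamma^{jk}_le^{-\mathrm il\theta}.$$
This trigonometric polynomial has degree below $2m$. By (6), it is uniformly within $2m^{-\alpha}$ of $2\pi f^{jk}$.

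Writing $\hat S_{jk\theta}$ for the estimate at $\theta\in\Theta$, define
$$\hat f^{jk}(\omega)=\frac1{2\pi}\cdot\frac1{8m}\sum_{\theta\in\Theta}\hat S_{jk\theta}\sum_lk_0\Big(\frac l{2m}\Big)e^{\mathrm il(\omega-\theta)}.$$
Apart from the factor $1/(2\pi)$, this map reproduces polynomials of degree at most $2m$. Its kernel is $2F_{4m}-F_{2m}$, where the Fejér kernels $F_{4m},F_{2m}$ are nonnegative and have average one on every translate of $\Theta$. It therefore multiplies uniform errors by at most three. So (8) gives spectral loss $O(h)$.

## 4. Proof of the upper bounds

### 4.1 Recent and remote innovations

The estimates in this subsection require only $b\ge2wm$. Their constants do not depend on $K$.

First regard each group $(\varepsilon_i:(s+w-1)m<i\le(s+w)m)$ as one innovation, indexed by $s$. By (4), resampling the group at lag $l$ changes $Y^a_{sj}$ in $L^q$ by at most
$$C\sum_{(l-w)m<t<(l+1)m}d_j(t).$$
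Hence $(Y^a_{sj})_s$ satisfies (1), up to a constant, in the grouped innovations. By Hölder's inequality, so does $(Y^a_{sj}\otimes Y^{a'}_{sk})_s$, with $q/2$ in place of $q$. In particular, $\|S_v-ES_v\|_2\lesssim N^{-1/2}$, and Lemma 3 applies to $S_v$.

Now let $\mathcal G=\sigma(\varepsilon_i:-b<i\le b)$. These $\sigma$-fields are independent for different blocks. Call an index $i\le-b$ *remote*. From here on, $D_i$, $V$ and $J$ refer only to remote indices. Write
$$\bar Y=E_{\mathcal G}Y,\qquad R=Y-\bar Y,\qquad\sigma=N^{-1/2}b^{-\alpha},\qquad r=\frac{2q}{q-2}\in(2,4).$$
Note that $|\bar Y_s|\le\tau$ and $|R_s|\le2\tau$.

Fix $j$. For every filter,
$$|D_iR^a_{sj}|\le\Delta_{si}:=m^{-1/2}\sum_{t=1}^{wm}|D_iX_{sm+t,j}|,\qquad\|\Delta_{si}\|_q\le\rho_{si}:=m^{-1/2}\sum_{t=1}^{wm}d_j(sm+t-i).$$
Condition (1) gives $\sum_s\rho_{si}\le wm^{-1/2}b^{-\alpha}$ and $\sum_i\rho_{si}\le wm^{1/2}b^{-\alpha}$. With $\bar\rho_i=N^{-1}\sum_s\rho_{si}$, it follows that
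$$\sum_i\rho_{si}^2\lesssim b^{-2\alpha},\qquad\sum_i\bar\rho_i^{\,2}\lesssim\sigma^2,\qquad\sum_i\bar\rho_i^{\,q}\lesssim\sigma^qb^{1-q/2}.\tag{9}$$
By (4) and Hölder's inequality with $1/q+1/r=1/2$,
$$\|R^a_{sj}\|_q\lesssim b^{-\alpha},\qquad\|Q(Z,Z')-E_{\mathcal G}Q(Z,Z')\|_2\lesssim\sigma.\tag{10}$$
Here $Z,Z'$ are any of the arrays $Y,\bar Y,R$, for any coordinates and filters. The second bound also holds with $N^{-1}\sum_s|R_s|^2$ in place of $Q$.

For arrays $x,g\in H^N$, write
$$[x]_\nu=\Big(N^{-1}\sum_s|x_s|^\nu\Big)^{1/\nu},\qquad(g,x)=N^{-1}\sum_s\operatorname{Re}\langle g_s,x_s\rangle.$$
Define
$$\mathcal C_\kappa=\{g:[g]_r\le\kappa,\ [g]_\infty\le6\tau\},\qquad\mathsf N_\kappa(x)=\sup_{g\in\mathcal C_\kappa}(g,x).$$
Call a function $\varphi$ on $H^N$ **$\kappa$-tame** if it is convex and $\varphi(x)-\varphi(y)\le\mathsf N_\kappa(x-y)$. It may depend measurably on $\mathcal G$. Such a function has a subgradient in $\mathcal C_\kappa$ at every point.

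Let $T=\varphi(R_j^a)$ with $\varphi$ $\kappa$-tame, and take a subgradient $g$ at $R_j^a$. Then $(D_iT)_+\le N^{-1}\sum_s|g_s|\Delta_{si}$, and $g$ depends neither on $i$ nor on the independent copies. Put $W_s=\sum_iE'\Delta_{si}^2/\rho_{si}$, with $0/0=0$. The Cauchy–Schwarz and Hölder inequalities give
$$V(T)\le\frac{wb^{-\alpha}}{N\sqrt m}\cdot\frac1N\sum_s|g_s|^2W_s\le\kappa^2\,\Xi_j^2,\qquad\Xi_j^2:=\frac{wb^{-\alpha}}{N\sqrt m}[W]_{q/2}.$$
Since $\|W_s\|_{q/2}\le\sum_i\rho_{si}$, we obtain
$$V(T)\le\kappa^2\Xi_j^2,\qquad\|\Xi_j\|_q\lesssim\sigma,\qquad(D_iT)_+\le\frac{6\tau}N\sum_s\Delta_{si}.\tag{11}$$
The right sides depend on the coordinate $j$, but not on the filter or on the particular $\kappa$-tame function.

### 4.2 Controlled families

In Sections 4.2–4.5, multiplicative constants and the lower threshold on $n$ may depend on $K$. Exponents $c>0$ depend only on $q$ and $\alpha$. By (7) and $\log u\lesssim\log n$,
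$$N\gtrsim n^c,\qquad\tau\lesssim N^{1/4},\qquad\frac\sigma h\lesssim n^{-\alpha},\qquad\Big(\frac\sigma h\Big)^q\lesssim\frac\delta p\,(\log n)^{q/2}.\tag{12}$$

Call a family $(Z_v)$ **controlled** if there are events $B_v\in\mathcal G$ with $P(B_v)\lesssim n^{-c}$ and the following property. For every $\gamma>0$ there is $C_\gamma$ such that, for large $n$,
$$P\Big(\bigcup_v\{Z_v>C_\gamma h\}\setminus B_v\Big)\le\gamma\delta.$$
All constants are uniform in $p$, $\delta$ and the process.

A sum of boundedly many controlled families is controlled. A $\mathcal G$-measurable family with $P(Z_v>h)\lesssim n^{-c}$ is controlled.

**Lemma 4.** Let $T_v=\varphi_v(R_{j(v)}^{a(v)})$ be a family of at most $n^C$ variables, with each $\varphi_v$ $C$-tame. Then $(T_v-E_{\mathcal G}T_v)_+$ is controlled. If each coordinate has only $O(1)$ indices $v$, then $|T_v-E_{\mathcal G}T_v|$ is controlled too.

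*Proof.* Let $T_j^*=\max_{v:j(v)=j}(T_v-E_{\mathcal G}T_v)_+$. It also satisfies (11). Lemma 2, applied conditionally on $\mathcal G$, gives $\|T_j^*\|_q\lesssim\sigma\log n$. Thus $P(T_j^*>h)\le n^{-\alpha}$ for large $n$.

Put $\eta=n^{-\alpha/2}$ and $B_j=\{P(T_j^*>h\mid\mathcal G)>\eta\}$. Then $P(B_j)\le\eta$. Outside $B_j$, apply Lemma 1 conditionally at level $th$, where $t\ge1$. By (9) and (11),
$$P(\{T_j^*\ge2th\}\setminus B_j)\le\eta^A+C\Big(\frac\sigma{th}\Big)^q\big((\log n)^{-q/2}+A\tau^qn^{1-q/2}\big).$$
Choose a constant $A$ with $\eta^A\le\delta/(np)$. Since $\tau^q\le n^{q/4}$ and $q>4$, (12) bounds the right side by $(n^{-1}+Ct^{-q})\delta/p$. Sum over $j$ and take $t$ large.

For the second assertion, apply the same argument to each $T_v-E_{\mathcal G}T_v$. Its $L^2$ norm is $O(\sigma)$, and Lemma 1 is two-sided. ∎

We now show that $|S_v-E_{\mathcal G}S_v|$ is controlled. Suppressing the filters,
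$$S_v-E_{\mathcal G}S_v=Q(R_j,\bar Y_k)+Q(\bar Y_j,R_k)+\big(Q(R_j,R_k)-\bar Q_{jk}\big),\tag{13}$$
where $\bar Q_{jk}=E_{\mathcal G}Q(R_j,R_k)$.

### 4.3 The linear terms

For $|x|,|y|\le\tau$,
$$\big||x|^r-|y|^r\big|\le r\tau^{r-2}|x-y|(|x|+|y|).$$
Apply (5) in the grouped innovations. The variable $[Y_k]_r^r$ has bounded mean and standard deviation $O(\tau^{r-2}N^{-1/2})=O(N^{(r-4)/4})$. Also $E[R_k]_r\lesssim n^{-\alpha}$. Hence, for a constant $C_1$, the event $G_k=\{[\bar Y_k]_r\le C_1\}\in\mathcal G$ has probability $1-O(n^{-c})$.

The function $x\mapsto1_{G_k}|Q(x,\bar Y_k)|$ is $C_1$-tame. By (10) and (12), its value at $R_j$ has mean $O(hn^{-\alpha})$. Its conditional mean is therefore controlled, by Markov's inequality, and Lemma 4 controls the excess over that conditional mean.

Adding $G_k^c$ to the exceptional event shows that $|Q(R_j,\bar Y_k)|$ is controlled. The second term of (13) is treated in the same way.

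### 4.4 The quadratic term

**Case 1: $h\ge n^{-\alpha}$.** Define
$$\varphi_0(x)=\sup\{(g,x):[g]_2\le h^{1/2},\ [g]_\infty\le2\tau\}.$$
Every admissible $g$ has $[g]_4^4\le4\tau^2h=4$, so $\varphi_0$ is $\sqrt2$-tame. Moreover,
$$E\varphi_0(R_j)\lesssim h^{1/2}n^{-\alpha}\le hn^{-\alpha/2}.$$
Thus $\varphi_0(R_j)$ is controlled.

If $[R_j]_2\ge h^{1/2}$, then $g=h^{1/2}R_j/[R_j]_2$ is admissible. So in all cases
$$[R_j]_2\le h^{-1/2}\max\{h,\varphi_0(R_j)\}.\tag{14}$$
Finally, $|Q(R_j,R_k)|\le[R_j]_2[R_k]_2$ and $E|\bar Q_{jk}|\lesssim n^{-2\alpha}\le hn^{-\alpha}$. The last term of (13) is therefore controlled.

**Case 2: $h<n^{-\alpha}$.** For large $n$ this occurs only in the covariance problem, so there are at most two filters. The quadratic term may now exceed $h$ before centering. Put
$$\kappa=(\log n)^{-2},\qquad\mathcal K=\{x:[x]_r\le\kappa,\ [x]_\infty\le2\tau\}.$$

*Step 1: reduction to $\mathcal K$.* Let $h_1=h\log^3n$, let $r'$ be conjugate to $r$, and define
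$$\varphi_1(x)=\sup\{(g,x):g\in\mathcal C_1,\ [g]_{r'}\le h_1\}.$$
This function is 1-tame, and $E\varphi_1(R_j)\lesssim h_1n^{-\alpha}$. So $\varphi_1(R_j)$ is controlled.

Suppose $[R_j]_r>\kappa$, and take $g_s=h_1|R_{sj}|^{r-2}R_{sj}/[R_j]_r^{r-1}$. Then
$$[g]_{r'}=h_1,\qquad[g]_r\le h_1(2\tau/\kappa)^{r-2},\qquad[g]_\infty\le h_1(2\tau/\kappa)^{r-1}.$$
Since $h\tau^{r-2}=h^{2-r/2}\le n^{-c}$, we have $g\in\mathcal C_1$ for large $n$. Consequently $\varphi_1(R_j)\ge h_1[R_j]_r>h\log n$.

As $\varphi_1(R_j)$ is controlled, it remains only to control the quadratic term on the event $\{R_j,R_k\in\mathcal K\}$.

*Step 2: convexification.* We use a convex Lipschitz extension, a device also used for quadratic forms in [1]. Define
$$\Psi_0(x)=[x]_2^2,\qquad\Psi_{jk}(x,y)=|Q(x,y)-\bar Q_{jk}|+[x]_2^2+[y]_2^2.$$
Both are convex. For $\Psi_{jk}$, write the norm as a supremum of linear functionals. Each resulting function of $(x,y)$ is a constant plus a nonnegative quadratic form.

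Take the infimal convolutions
$$\Psi_0^\flat(x)=\inf_{x'}\{\Psi_0(x')+\mathsf N_{3\kappa}(x-x')\},$$
$$\Psi_{jk}^\flat(x,y)=\inf_{x',y'}\{\Psi_{jk}(x',y')+\mathsf N_{3\kappa}(x-x')+\mathsf N_{3\kappa}(y-y')\}.$$
These are convex minorants, with subgradients in $\mathcal C_{3\kappa}$ and $\mathcal C_{3\kappa}^2$ respectively.

The function $\Psi_0$ has gradient $2x$. The function $\Psi_{jk}$ has a subgradient $(g,g')$ with $|g_s|\le2|x_s|+|y_s|$ and $|g'_s|\le2|y_s|+|x_s|$. On $\mathcal K$ and $\mathcal K^2$ these lie in $\mathcal C_{3\kappa}$ and $\mathcal C_{3\kappa}^2$. So the minorants agree with the original functions there.

Put
$$T_{jk}=\Psi^\flat_{jk}(R_j,R_k),\qquad T_j=\Psi^\flat_0(R_j),\qquad Z_j=\Psi_0(R_j)-T_j.$$
When $R_j,R_k\in\mathcal K$,
$$\begin{aligned}|Q(R_j,R_k)-\bar Q_{jk}|&=T_{jk}-T_j-T_k\\&\le(T_{jk}-E_{\mathcal G}T_{jk})_++|T_j-E_{\mathcal G}T_j|+|T_k-E_{\mathcal G}T_k|\\&\quad+E_{\mathcal G}|Q(R_j,R_k)-\bar Q_{jk}|+E_{\mathcal G}Z_j+E_{\mathcal G}Z_k.\end{aligned}$$

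*Step 3: each of these six terms is controlled.* The proof of (11) gives $V(T_{jk})\le36\kappa^2\max_l\Xi_l^2$. By Lemma 2 and (12),
$$\big\|\max_{j,k}(T_{jk}-E_{\mathcal G}T_{jk})_+\big\|_q\lesssim\kappa\,p^{1/q}\sigma\log n\lesssim h\,\delta^{1/q}(\log n)^{-1/2}.$$
Markov's inequality controls the first term. Lemma 4 controls the second and third. The fourth is $\mathcal G$-measurable and has mean $O(\sigma)$ by (10).

For the last two terms, (10) and (11) give $\|Z_j-E_{\mathcal G}Z_j\|_2\lesssim\sigma$. Also, $Z_j=0$ when $R_j\in\mathcal K$. Therefore
$$P(E_{\mathcal G}Z_j>h)\le P(R_j\notin\mathcal K)+C\sigma^2/h^2\lesssim n^{-\alpha}\log^2n.$$
This completes Case 2.

### 4.5 Taking the median

Let $L=\log(um)$. Then $\log100\le L\le\Lambda$ and $L\lesssim\log n$. Lemma 3 gives
$$P(|S_v-ES_v|>Ch)\le2e^{-L}+Cn^{-c}.$$
By (10) and (12), the same bound holds for $E_{\mathcal G}S_v-ES_v$, with different constants.

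Combine this with the control of (13), taking $\gamma=1/(2K)$. For large $n$ we obtain events $B_v\in\mathcal G$ such that
$$P(B_v)\le2e^{-L}+n^{-c},\qquad P\Big(\bigcup_v\{|S_v-ES_v|>Ch\}\setminus B_v\Big)\le\frac\delta{2K}.\tag{15}$$
Since $16e^{-L}\le e^{-L/3}$ and $L\lesssim\log n$, we have $4P(B_v)\le e^{-c'L}$. The constant $c'>0$ does not depend on $K$. Choose $K\ge4/c'$.

For fixed $v$, the events $B_v$ from different blocks are independent. At least half of them occur with probability at most
$$2^KP(B_v)^{K/2}\le e^{-2L}.$$
There are at most $8mp^2\le\frac\delta2e^{2L}$ indices $v$. Add the second probability in (15) for each of the $K$ blocks. With probability at least $1-\delta$, for every $v$, more than half the block estimates are within $Ch$ of $ES_v$. This proves (8).

**The mean.** Take $\Lambda=\lambda$ and $m=w=1$, and let $S_j$ be the block average, without clipping. The variable $T_j=|S_j-E_{\mathcal G}S_j|$ satisfies $|D_iT_j|\le N^{-1}\sum_s\Delta_{si}$. By (4) and (9),
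$$\|T_j\|_q+\|V(T_j)^{1/2}\|_q\lesssim\sigma,\qquad J(T_j)\lesssim\sigma^qn^{1-q/2}.$$
The proof of Lemma 4 applies without the factor $\tau^q$, so $T_j$ is controlled for every $q>2$. Lemma 3 with $\nu=q$ gives (15), and the median argument is unchanged. ∎

## 5. Proof of the lower bounds

We use scalar processes, embedded in $H$ along a unit vector. It suffices to verify the class conditions up to a constant, since all processes can then be rescaled.

**Lemma 5.** Let $P_0$ and $(P_v)_{v\in\mathcal V}$ be sample laws from the class whose targets are pairwise more than $2\rho$ apart. Suppose that $\beta\ge2\delta/|\mathcal V|$ and
$$P_0(A)\ge\beta\big(P_v(A)-\tfrac14\big)$$
for every event $A$ and every $v$. Then $\mathcal R\ge\rho$.

*Proof.* Suppose an estimator attains radius $\rho$. Let $A_v$ be the event that it is within $\rho$ of target $v$. These events are disjoint, and each is a failure under $P_0$. Hence $\delta\ge|\mathcal V|\beta(\frac34-\delta)>\delta$, a contradiction. ∎

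### 5.1 The alternatives

Given $\Lambda\in[1,n]$, define $m$ as in (7), with $m=1$ for the mean. Put $h=c_1\sqrt{m\Lambda/n}$, where $c_1\le1/6$ is a small constant. Note that $h\le m^{-\alpha}$.

Let $\xi_t$ be i.i.d. standard Gaussian or Rademacher variables. Consider the process $\xi_t+h\eta_t$, where
$$\eta_t=\begin{cases}1&\text{(mean)},\\ \xi_{t-\ell}&\text{(covariance)},\\ m^{-1}\sum_{l=0}^{m-1}\cos(l\theta)\,\xi_{t-l}&\text{(spectral density)}.\end{cases}$$
In the last case, $\theta$ ranges over $\Theta_0=\{2\pi l/m:0\le l<m/2\}$.

These processes satisfy (1) up to a constant. In the spectral case, this holds because the dependence tail from lag $k\ge1$ is $O(h1_{\{k<m\}})$. In all cases, $\|\eta_t\|_q\lesssim m^{-1/2}$.

The perturbation changes the target by $\gtrsim h$. In the spectral case, the transfer function equals $1+h/2$ at $\theta$, or $1+h$ if $\theta=0$. It equals $1$ at the other points of $\Theta_0$. So distinct alternatives are also $\gtrsim h$ apart.

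### 5.2 The logarithmic term

Take $\Lambda=\min(n,\log u)$ for the mean and covariance, and $\Lambda=\min(n,\log(un))$ for the spectral density. Then $\Lambda\lesssim\log(um)$. In the spectral case this follows from
$$\Lambda\le\log u+\log n\le\log u+\log\Lambda+(2\alpha+1)\log(2m).$$

Under $P_0$, let the coordinates be independent Gaussian white noises. Each alternative perturbs one coordinate as in Section 5.1. There are $|\mathcal V|=p\lceil m/2\rceil$ alternatives.

For the mean, $E_v[dP_v/dP_0]=e^{nh^2}$. In the other problems, the perturbed coordinate has covariance matrix $I+B$, where $B$ is Toeplitz. Its symbol is bounded by $3h$ times the modulus of the transfer function of $\eta$. Thus $\|B\|_{\rm op}\le1/2$, and Parseval's identity gives $\|B\|_F^2\le9nh^2/m$. Hence
$$E_v[dP_v/dP_0]=\det(I-B^2)^{-1/2}\le e^{9nh^2/m}.$$

For small $c_1$, in all three problems,
$$E_v[dP_v/dP_0]\le(um)^{1/3}\le um/16\le|\mathcal V|/(8\delta).$$
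With $\beta=2\delta/|\mathcal V|$, Markov's inequality gives $P_v(dP_v/dP_0>1/\beta)\le1/4$. This implies the hypothesis of Lemma 5, so $\mathcal R\gtrsim h$.

### 5.3 A rare regime that lasts for the whole sample

A regime triggered by one innovation would depend too strongly on that innovation. We instead trigger it by a moderate deviation of $n$ innovations.

**Lemma 6.** Fix $A>0$, let $n$ be large, and let $n^{-A}\le\beta\le1/2$. There is a stationary process $\chi_t\in[0,1]$, depending only on the last $3n$ innovations, such that
$$P(\chi_1=\dots=\chi_n=1)\ge\beta,\qquad P(\chi_0>0)\le C_A\beta,\qquad\|D_i\chi_t\|_q\le C_A\beta^{1/q}\sqrt{\frac{\log n}n}.$$

*Proof.* Let $Z_t$ be the sum of the last $n$ terms of a Rademacher sequence, and set $\mathsf p(z)=P(\max_{1\le t\le n}Z_t>z)$. Put $z_0=\sqrt{2(A+1)n\log n}$. Hoeffding's inequality gives $\mathsf p(z_0)\le\beta$. Stirling's formula gives $\mathsf p(2z_0)\ge P(Z_1>2z_0)\ge n^{-C}$.

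Divide $[z_0,2z_0]$ into $\lceil\log n\rceil$ intervals of equal length $y\asymp\sqrt{n/\log n}$. One of them, say $[z,z+y]$, satisfies $\mathsf p(z)\le e^C\mathsf p(z+y)$.

Take $k=\lceil2\beta/\mathsf p(z+y)\rceil$ independent copies $Z^1,\dots,Z^k$ of $Z$. Then $2\beta\le k\,\mathsf p(z+y)\le3\beta$. The innovation at each time consists of all $k$ signs. Define
$$Z_t^*=\max_{l\le k}\ \max_{t-2n<s\le t}Z_s^l,\qquad\chi_t=\min\{1,(Z_t^*-z)_+/y\}.$$
A union bound gives $P(\chi_0>0)\le2k\,\mathsf p(z)\le C_A\beta$.

If $Z_s^l>z+y$ for some $l$ and some $-n<s\le0$, then $\chi_1=\dots=\chi_n=1$. This event has probability at least $1-e^{-2\beta}\ge\beta$.

Finally, resampling one innovation changes $Z_t^*$ by at most $2$. Hence
$$|D_i\chi_t|\le\frac2y\big(1\{\chi_t>0\}+1\{\chi_t^{(i)}>0\}\big),$$
which gives the last bound. ∎

### 5.4 The polynomial term

Write $\lambda_2(u)=u^{2/q}/(n^{2\alpha}\log u)$. Section 5.2 already proves the lower bound if $n$ is bounded or $\lambda_2(u)\le\log u$.

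Otherwise $u\ge n^{\alpha q}$. By continuity, choose $u'\in[n^{\alpha q},u]$ with
$$\Lambda:=\lambda_2(u')=\min\{\lambda_2(u),n\}.$$
Then $\log u'\asymp\log n$. Take $\chi$ from Lemma 6 with $\beta=2/u'\ge2\delta/p$.

Use Rademacher variables $\xi$ independent of $\chi$, and take $\theta=0$ in the spectral problem. Under $P_0$, let the $p$ coordinates be independent copies of the bounded process
$$\xi_t+h\chi_t\eta_t.$$
Its dependence on $\xi$ is bounded as in Section 5.1. Its dependence on the innovations of $\chi$ is confined to lags below $3n$, and has total size at most
$$Cn\cdot hm^{-1/2}\beta^{1/q}\sqrt{\frac{\log n}n}\lesssim\beta^{1/q}\sqrt{\Lambda\log n}\lesssim n^{-\alpha}.$$
So (1) holds up to a constant.

Under $P_j$, replace coordinate $j$ by $\xi_t+h\eta_t$. Under $P_0$, conditioning on $\chi_1=\dots=\chi_n=1$ in coordinate $j$ produces exactly this sample law. Therefore $P_0\ge\beta P_j$.

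It remains to separate the targets. For large $n$, $\bar\chi:=E\chi_0\le1/2$. In coordinate $j$, the values are as follows.

| Target | Under $P_j$ | Under every other hypothesis |
|---|---|---|
| $\mu$, or $\Gamma_\ell$ with $\ell\ge1$ | $h$ | $h\bar\chi$ |
| $\Gamma_0$, or $2\pi f(0)$ | $1+2h+h^2$ | at most $1+(2h+h^2)\bar\chi$ |

For $f(0)$, we used $E\chi_0\chi_l\le\bar\chi$ and the fact that the autocovariances of $\eta$ are nonnegative and sum to one.

The targets are thus pairwise $\gtrsim h$ apart, and Lemma 5 gives $\mathcal R\gtrsim h$. Taking the larger of this bound and that of Section 5.2 completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Lower bound.** Use the constructions of Section 5 in $p'=\min\{p,\lfloor M^{q/2}\rfloor\}$ coordinates, and set the other coordinates to zero. In each construction, after rescaling, the functions $d_j$ have a common upper bound $\bar d$ satisfying (1). Hence
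$$\big\|\max_j|D_0X_{lj}|\big\|_q\le(p')^{1/q}\bar d(l)\le M^{1/2}\bar d(l),$$
so (3) holds.

**Upper bound.** Put $\Lambda=L+Mn^{-2\alpha}L^{4+2\alpha}$, where now $L=\log(un)$. We may assume $\Lambda\le cn$ for a small constant $c$, since otherwise the zero estimator suffices.

Use the estimator of Section 3 with this $\Lambda$ and with $K=\lceil3L\rceil$ blocks. Then $b\ge6m$, and
$$N^{-1/2}+b^{-\alpha}\lesssim h\le1,\qquad\sigma^2\asymp\frac mn\,n^{-2\alpha}L^{1+2\alpha}.$$
In the definition of $\Delta_{si}$, replace $|D_iX_{tj}|$ by its maximum over $j$. By (3), the bound on $V(T)$ in (11) then holds with a single variable $\Xi$ for all coordinates, and $\|\Xi\|_q\lesssim M^{1/2}\sigma$.

For each $v$, consider the following $\mathcal G$-measurable variables:

* $[\bar Y_j]_r$ and $[\bar Y_k]_r$;
* $h^{-1}|E_{\mathcal G}S_v-ES_v|$ and $h^{-1}|\bar Q_{jk}|$;
* $h^{-1}$ times the conditional means of $|Q(R_j,\bar Y_k)|$, $|Q(\bar Y_j,R_k)|$, $\varphi_0(R_j)$ and $\varphi_0(R_k)$.

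By Section 4.1, each has bounded expectation. Let $B_v$ be the event that one of them exceeds a large constant $C_1$, chosen so that $P(B_v)\le1/16$.

Apply Lemma 2, conditionally on $\mathcal G$, to all the tame variables
$$1_{G_k}|Q(R_j,\bar Y_k)|,\qquad1_{G_j}|Q(\bar Y_j,R_k)|,\qquad\varphi_0(R_j)$$
at once, over all coordinates and filters. Their largest excess over the conditional mean has $L^q$ norm
$$O(LM^{1/2}\sigma)=O(hL^{-1/2}).$$
For large $C$, this excess is at most $Ch$ except with probability $\delta/(2K)$. By (13) and (14), the second inequality of (15) follows.

For each $v$, at least half of the independent events $B_v$ occur with probability at most $2^K16^{-K/2}=2^{-K}\le e^{-2L}$. The union bound of Section 4.5 gives (8), and Section 3 gives loss $O(h)$. ∎
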